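\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ym}[1]{[\![#1]\!]}

\title{Steady Convection of an Ideal Gas\\ Far from the Boussinesq Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-dimensional layer of viscous, heat-conducting ideal gas between two stress-free walls. Heat is supplied from below at a given rate. The full Navier--Stokes--Fourier equations always have a static solution in which the heat is merely conducted. We prove that whenever this state has a growing mode, there is also a steady, horizontally periodic weak solution in which the gas convects. In fact, one may prescribe any period that carries a growing mode and no neutral mode. There is no restriction on the Rayleigh number, the Prandtl number or the stratification. In particular, Schwarzschild's criterion implies steady convection once the viscosity and the conductivity are small.
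\end{abstract}

\begin{description}
\item[{\it Keywords:}] Compressible convection, polytrope, hyperbolic-elliptic system, global bifurcation
\item[{\it 2020 Mathematics Subject Classification:}] 35Q35, 35B32, 76E06, 76N10
\end{description}

\section{Introduction}

\subsection{Convection model}
We consider a gas under gravity that is heated from below. When the heating is weak the gas stays at rest. When it is strong the gas overturns and carries heat upward. In a star or a planetary atmosphere the density changes by a large factor across the layer, so that the Boussinesq approximation is not available.

The gas occupies $\Omega=(\mathbb R/L\mathbb Z)\times(0,1)$, with coordinates $(x,z)$. The average over $x$ is denoted by $\av{\cdot}$. In a steady state the density $\rho$, the velocity $u$ and the temperature $\theta$ satisfy
\begin{subequations}\label{NSF}
\begin{gather}
\dv(\rho u)=0,\label{mass}\\
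\dv(\rho u\otimes u)+\nabla p=\dv S(u)-g\rho e_2,\label{mom}\\
c_v\dv(\rho\theta u)+p\dv u=\kappa\Delta\theta+\Phi,\label{heat}
\end{gather}
where
\[
p=\rho\theta,\qquad S(u)=\mu(\nabla u+\nabla u^{\top})+\mu'(\dv u)\,\mathrm{Id},\qquad \Phi=S(u):\nabla u .
\]
The walls are stress-free, and the top temperature and the total mass are given:
\begin{equation}\label{bc}
u_2=\pa_zu_1=0\ \text{ on }\pa\Omega,\qquad \theta=T\ \text{ on }z=1,\qquad \int_\Omega\rho=ML .
\end{equation}
On $z=0$ we impose one of the two conditions
\begin{equation}\label{bottom}
\text{(F)}\ \ -\pa_z\theta=\beta,\qquad\qquad
\text{(C)}\ \ \theta\text{ is an unknown constant and }-\av{\pa_z\theta}=\beta .
\end{equation}
\end{subequations}

The constants $g,c_v,\kappa,\mu,\mu+\mu',T,M$ are positive, and $\beta\ge0$ measures the heat supply. The gas constant is one. We put $c_p=c_v+1$ and $\nu=2\mu+\mu'$. The entropy is $s=c_v\ln\theta-\ln\rho$. Condition (F) is common in models of stellar convection. Condition (C) describes a perfectly conducting plate heated with a given power, so that both walls are isothermal. Everything below applies to either condition.

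\subsection{Physical and mathematical background}
According to Schwarzschild's criterion, an inviscid layer is unstable when its temperature gradient exceeds the adiabatic value $g/c_p$; see \cite{Le}. Spiegel \cite{Sp} formulated the linear stability problem with viscosity and conduction. Graham \cite{Gr} and Hurlburt, Toomre and Massaguer \cite{HTM} computed nonlinear two-dimensional convection in strongly stratified layers.

For the Boussinesq equations, the existence of steady convection goes back to Yudovich \cite{Yu} and Rabinowitz \cite{Ra}. The compressible problem is harder because \eqref{mass} is hyperbolic, which causes a loss of derivatives. Nishida, Padula and Teramoto \cite{NPT} overcame this near the Boussinesq limit. With both wall temperatures prescribed, they obtained small bifurcating solutions when the relative temperature difference is small. Kagei and Nishida \cite{KN} proved another local result, for compressible Poiseuille flow.

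For the time-dependent problem, Jiang \cite{Ji} proved instability under Schwarzschild's condition in the absence of conduction. The long-time behavior of weak solutions is studied in \cite{FS,FLSY}, and Feireisl, Lu and Sun \cite{FLS} proved convergence to equilibrium when the forcing is small. There is also an existence theory for steady weak solutions with large data, for pressures that grow faster than linearly in $\rho$ \cite{NP,MPZ,CFJP}. That theory produces one solution. It gives no information on convection, because the solution may be the static one.

To our knowledge, the existence of steady convection has remained open outside the nearly Boussinesq regime. The purpose of this article is to establish it for \eqref{NSF}, with the unmodified ideal gas law and without any smallness assumption.

\section{Main results}
For every $\beta\ge0$ the problem has the static solution $(\rho_0,0,\theta_0)$, where
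\begin{equation}\label{static}
\theta_0=T+\beta(1-z),\qquad
p_0(z)=gM\,\frac{\exp\int_z^1g/\theta_0}{\exp\int_0^1g/\theta_0-1},\qquad \rho_0=\frac{p_0}{\theta_0}.
\end{equation}
Its entropy satisfies $s_0'=(g-c_p\beta)/\theta_0$. Since the walls are stress-free, $(\rho_0,Ue_1,\theta_0)$ is a solution for every $U\in\mathbb R$. We call these solutions \emph{trivial}. For a general state we write
\[
r=\frac{\rho}{\rho_0},\qquad n=\ln r,\qquad \ell=\ln\frac{\theta}{\theta_0},\qquad u=Ue_1+v,\quad\int_\Omega v_1=0,
\]
and we call $U$ the \emph{drift}. Thus $s-s_0=c_v\ell-n$. Let $\cV$ be the space of functions in $H^1(\Omega)$ that vanish on $z=1$ and, in case (C), are constant on $z=0$.

\begin{defn}\label{weak}
A \emph{weak solution} has $0\le\rho\in L^{3/2}$, $\int\rho=ML$, $u\in W^{1,t}$ for all $t<2$, $u_2=0$ on $\pa\Omega$, $\ell\in\cV$ and $\Phi/\theta\in L^1$. It satisfies the following conditions.
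\begin{enumerate}
\item[\rm(a)] Equation \eqref{mass} holds for test functions that are smooth up to the boundary. So does
\begin{equation}\label{ren}
\dv\big(b(r)\rho_0u\big)+\big(rb'(r)-b(r)\big)\dv(\rho_0u)=0
\end{equation}
whenever $b\in C^1[0,\infty)$ and $b'$ has compact support.
\item[\rm(b)] Equation \eqref{mom} holds for smooth test fields tangent to $\pa\Omega$.
\item[\rm(c)] Total energy is conserved, in the sense that for all smooth $\varphi\in\cV$
\[
\int_\Omega\Big\{\rho u\big(c_p\theta+\tfrac12|u|^2+gz\big)-S(u)u-\kappa\nabla(\theta-\theta_0)\Big\}\cdot\nabla\varphi=0 .
\]
\item[\rm(d)] $\dv(\rho su)-\kappa\Delta\ln\theta\ge\Phi/\theta+\kappa|\nabla\ln\theta|^2$ in the sense of distributions.
\end{enumerate}
The solution is \emph{convective} if $\int_\Omega\rho su_2>0$.
\end{defn}

A convective solution carries entropy upward. Since $\av{\rho u_2}=0$, it depends on $x$ and it has both rising and sinking gas.

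The time-dependent equations, linearized at the static state, have solutions proportional to $e^{iax+\la t}$. They lead to the system
\begin{subequations}\label{lin}
\begin{gather}
\la\rho_0n+\dv\tilde m=0,\qquad \tilde m=\rho_0v,\label{lin1}\\
\la\rho_0v+p_0\nabla n+\nabla(p_0\ell)=\dv S(v),\label{lin2}\\
\la c_vp_0\ell-c_v\beta\tilde m_2+p_0\dv v=\kappa\Delta(\theta_0\ell),\label{lin3}
\end{gather}
\end{subequations}
in which $\pa_x=ia$. The boundary conditions are $v_2=\pa_zv_1=0$ at both ends, $\ell(1)=0$, and either $\pa_z(\theta_0\ell)(0)=0$ in case (F) or $\ell(0)=0$ in case (C).

\begin{defn}
A \emph{mode} is a nonzero solution $Y=(n,v,\ell)$ of \eqref{lin} with $a>0$. It is \emph{growing} if $\re\la>0$ and \emph{neutral} if $\re\la=0$. It \emph{has period $L$} if $a=a_j:=2\pi j/L$ for some integer $j\ge1$.
\end{defn}

\begin{thm}\label{main}
Assume that there is a growing mode of period $L$ and no neutral mode of period $L$. Then \eqref{NSF} has a convective weak solution of period $L$.
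\end{thm}

Nothing is assumed about the number of growing modes, their multiplicities, or whether they oscillate. The next theorem shows that the condition on neutral modes is not a serious one. We define
\[
\beta^\sharp=\frac{2gM}{\nu\,(e^{g/T}-1)}\sqrt{\frac{T}{c_p}} .
\]
Up to a constant factor, $\beta<\beta^\sharp$ says that the mean free path at the top of the isothermal layer is less than the temperature scale height $T/\beta$.

\begin{thm}\label{generic}
\begin{enumerate}
\item[\rm(i)] For arbitrary values of the parameters, assume that there is a growing mode. Then convective weak solutions exist for a nonempty open set of periods.
\item[\rm(ii)] For fixed $L$, the set of $\beta$ with a neutral mode of period $L$ is locally finite in $[0,\beta^\sharp)$. For fixed $\beta<\beta^\sharp$, the set of such $L$ is locally finite in $(0,\infty)$.
\end{enumerate}
\end{thm}

Finally, we verify the hypotheses at large Rayleigh number.

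\begin{thm}\label{schw}
Fix $g,c_v,T,M,L$ and a compact interval $I\subset(g/c_p,\infty)$. If $\mu+|\mu'|+\kappa$ is small enough, then a convective weak solution of period $L$ exists for all but finitely many $\beta\in I$. For the remaining $\beta\in I$, such solutions exist with periods arbitrarily close to $L$.
\end{thm}

Let us say what is not claimed. The drift is an unknown, and we do not prove that it vanishes. If it does not, the solution is a traveling wave in the frame of zero mean velocity. The number $L$ need not be the least period. In case (C) the heat supply is prescribed and the bottom temperature is not. We do not discuss regularity or stability.

Section \ref{SL} treats the linearized problem. In Section \ref{SR} we add a small mass diffusion, eliminate the density and prove uniform bounds. The diffusion is removed in Section \ref{SV}. Section \ref{SD} shows that convection is impossible when the drift is large. Theorem \ref{main} is proved in Section \ref{SG} by global bifurcation in the two parameters $(\beta,U)$. Section \ref{SN} contains the proofs of Theorems \ref{generic} and \ref{schw}.

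There are three main difficulties. First, \eqref{lin} is not self-adjoint, and we do not know the parity of the number of growing modes. We therefore use the translation symmetry, as in the global Hopf theory of Alexander and Yorke \cite{AY} and Ize \cite{Iz,IV}, so that all growing modes count with the same sign. This requires an a priori bound on the drift. Second, the natural estimates give neither $\rho\in L^2$ nor $u\in H^1$. Third, the approximate solutions converge only in weak norms, and they must be kept from collapsing to a trivial solution.

Several of our tools are borrowed. The mass diffusion is of Brenner's type \cite{Br}. Strauss and Suzuki \cite{SS} eliminate a transported density, in one space variable, in order to apply global bifurcation to a hyperbolic-elliptic system. Combining a weighted pressure estimate with the stream function of the momentum is an idea from the isothermal theory of Frehse, Steinhauer and Weigant \cite{FSW}. Inequality \eqref{rel} below is a steady relative energy inequality, as in \cite{FLS}. The compactness proof follows the methods of Lions \cite{Li} and Feireisl \cite{Fe}.

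We write $\|\cdot\|_q$ for the $L^q$ norm and $\lesssim$ for an inequality up to a constant. All constants are uniform for $\beta$ in a fixed interval $[0,\beta_*]$.

\section{Linearized problem}\label{SL}
For $\ve>0$ we also consider \eqref{lin} with
\[
\tilde m=\rho_0(v-\ve\nabla n),\qquad \pa_zn=0\ \text{ at }z=0,1 .
\]
Its nonzero solutions are called \emph{$\ve$-modes}. For $\ve\ge0$ we write the system as $(\la-\cA)Y=0$ in $L^2(0,1)^4$, with the norm
\[
\|Y\|^2=\int_0^1\big(p_0|n|^2+\rho_0|v|^2+c_vp_0|\ell|^2\big)\,dz .
\]

For $\ve>0$ the equation $(\la-\cA)Y=F$ is a regular boundary value problem for four second-order ODEs. For $\ve=0$ we introduce $\omega=iav_2-\pa_zv_1$ and $G=p_0(n+\ell)-\nu\dv v$. The first equation becomes
\[
(p_0+\nu\la)n=G-p_0\ell-\nu v_2\rho_0'/\rho_0+\nu F_1 .
\]
If $\re\la>-p_0(1)/\nu$, it determines $n$, and hence $\dv v$, algebraically. What remains is a regular first-order system for $(v_1,v_2,\omega,G,\theta_0\ell,\pa_z(\theta_0\ell))$ with six boundary conditions.

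In both cases, therefore, the eigenvalues are the zeros of a holomorphic determinant, and the resolvent exists and is holomorphic elsewhere. For $\ve=0$ we denote the determinant by $\cD(\beta,a,\la)$. It is holomorphic in all three variables near each point with $\beta\ge0$, $a>0$ and $\re\la>-p_0(1)/\nu$.

\subsection{Bounds for the modes}
We multiply the three equations by $\theta_0\bar n$, $\bar v$ and $\bar\ell$, and integrate. This gives
\begin{equation}\label{energy}
\la\|Y\|^2+D+iQ=\beta\int\tilde m_2(c_v\bar\ell-\bar n)+(F,Y),
\end{equation}
where
\begin{align*}
D&=\int\big(\mu|\nabla v|^2+(\mu+\mu')|\dv v|^2+\kappa\theta_0|\nabla\ell|^2+\ve p_0|\nabla n|^2\big)+\tfrac12\kappa\beta|\ell(0)|^2,\\
Q&=\im\int\big(2p_0\bar\ell\dv v-2n\dv(p_0\bar v)-\kappa\beta\ell\,\pa_z\bar\ell\big).
\end{align*}
Since $|c_v\ell-n|^2\le c_p(c_v|\ell|^2+|n|^2)$, every mode with $\ve=0$ satisfies
\begin{equation}\label{growth}
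\re\la\le\tfrac12\beta\sqrt{c_p/T}.
\end{equation}

\begin{lem}\label{modes}
Given $\beta_*,a_*>0$, there are $C_0,\ve_0>0$ such that the following holds for $\beta\le\beta_*$, $a\ge a_*$ and $0\le\ve\le\ve_0$. Every $\ve$-mode with $\re\la\ge0$ has $\beta>0$ and $|\la|+a\le C_0$. If a sequence of such modes has $\ve_i\to0$ and $(\beta_i,a_i,\la_i)\to(\beta,a,\la)$, then $\cD(\beta,a,\la)=0$.
\end{lem}

\begin{proof}
The real part of \eqref{energy} gives
\begin{equation}\label{real}
D\lesssim\beta\big(\|v\|_2+\sqrt{\ve D}\big)\|Y\| .
\end{equation}
Hence $D\lesssim\|Y\|^2$. As $|Q|\lesssim\sqrt D\|Y\|$, identity \eqref{energy} now yields $|\la|\lesssim1$.

Next we solve $\Delta\chi=n$ with Neumann conditions and test \eqref{lin2} with $p_0^{-1}\nabla\chi$. We get $\|n\|_2\lesssim\sqrt D$, and so $\|Y\|\lesssim\sqrt D$. By \eqref{real}, it follows that $\beta>0$, and that $\sqrt D\lesssim\|v\|_2$ for small $\ve$. Since $a\|v\|_2\lesssim\sqrt D$, the wavenumber is bounded.

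For the last assertion we normalize $\|v_i\|_2=1$. Then $v_i,\ell_i$ are bounded in $H^1$, $n_i$ is bounded in $L^2$, and $\ve_i\nabla n_i\to0$. A weak limit is a mode with $\|v\|_2=1$.
\end{proof}

\subsection{Persistence of growing modes}
The \emph{inviscid problem} is \eqref{lin} with $\mu=\mu'=\kappa=0$ and the sole boundary condition $v_2=0$. We put $\gamma=c_p/c_v$, $\varpi=p_0(n+\ell)$ and $\sigma_0=g/(\gamma\theta_0)$. For $\re\la>0$, elimination of $v_1$ and $n$ shows that this problem is equivalent to
\begin{equation}\label{inv}
\varpi'+\sigma_0\varpi=-\rho_0\Big(\la+\frac{gs_0'}{c_p\la}\Big)v_2,\qquad
v_2'-\sigma_0v_2=-\Big(\frac{\la}{\gamma p_0}+\frac{a^2}{\la\rho_0}\Big)\varpi .
\end{equation}
By analyticity and \eqref{growth}, the eigenvalues in $\re\la>0$ are isolated, both for \eqref{inv} and for \eqref{lin}.

\begin{lem}\label{persist}
Fix $a>0$. Consider a sequence of operators $\cA_i$ of one of two kinds:
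\begin{enumerate}
\item[\rm(a)] $\ve_i\to0$ and the other parameters are fixed;
\item[\rm(b)] $\ve=0$, $\beta_i\to\beta$ and $\mu_i,\mu_i',\kappa_i\to0$.
\end{enumerate}
If the limit problem has a growing mode, then so does $\cA_i$ for large $i$.
\end{lem}

\begin{proof}
Let $Y_0$ be the limit mode and $\la_0$ its eigenvalue. We choose a small circle $\Gamma$ about $\la_0$ in $\re\la>0$ that passes through no eigenvalue of the limit problem. Suppose that $(\la-\cA_i)Y=F$ with $\la\in\Gamma$. For large $i$, the real part of \eqref{energy} gives
\[
\|Y\|^2+D\lesssim\|v_2\|_2^2+\|F\|^2 .
\]
The right side also bounds $\|v_2\|_{H^1}^2$, through $D$ in case (a) and through the first equation in case (b).

If we had $\|Y_i\|=1$ and $F_i\to0$ along a subsequence, a weak limit would be a mode of the limit problem with $v_2\ne0$ and eigenvalue on $\Gamma$. So the resolvents are uniformly bounded on $\Gamma$. By uniqueness for the limit problem,
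\[
(\la-\cA_i)^{-1}Y_0\rightharpoonup(\la-\la_0)^{-1}Y_0\qquad\text{for }\la\in\Gamma .
\]
Thus the integral of the left side over $\Gamma$ is nonzero for large $i$. It follows that $\cA_i$ has an eigenvalue inside $\Gamma$.
\end{proof}

\section{Regularized problem}\label{SR}
For $0<\ve\le1$ we set $J=\ve\rho_0\nabla r$ and $m=\rho u-J$. We consider
\begin{subequations}\label{reg}
\begin{gather}
\dv m=0,\qquad \pa_zr=0\ \text{ on }\pa\Omega,\label{reg1}\\
m\cdot\nabla v+\nabla p=\dv S(v)-g\rho e_2,\label{reg2}\\
c_v\,m\cdot\nabla\theta+p\dv v=\kappa\Delta\theta+\Phi,\label{reg3}
\end{gather}
\end{subequations}
together with \eqref{bc} and \eqref{bottom}. The trivial solutions still solve this system. Note that $\av{m_2}=0$.

\subsection{Elimination of the density}
Let $X$ be the space of $w=(v,\vartheta)\in H^2(\Omega)^3$ with $\int v_1=0$ that satisfy the homogeneous form of the boundary conditions in \eqref{bc} and \eqref{bottom}. Given $\xi=(\beta,U)$ and $w\in X$, we put $u=Ue_1+v$ and $\theta=\theta_0+\vartheta$.

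Then \eqref{reg1} is a linear elliptic problem for $r$. The constants solve its adjoint, so zero is its principal eigenvalue. By the Krein--Rutman theorem this eigenvalue is simple and has a positive eigenfunction. Hence there is exactly one solution with $\int\rho=ML$. It is positive, and it depends smoothly on $(\xi,v)$ in each $W^{2,q}$, with bounds on bounded sets.

With this density we define $\cK(\xi,w)=(\hat v,\hat\vartheta)\in X$ by
\[
\dv S(\hat v)=m\cdot\nabla v+\nabla p+g\rho e_2,\qquad
\kappa\Delta\hat\vartheta=c_v\,m\cdot\nabla\theta+\rho\theta_+\dv v-\Phi .
\]
The first problem is solvable because the horizontal component of its right side has integral zero. On bounded sets both right sides are bounded in $W^{1,3/2}$, which is compactly embedded in $L^2$. So $\cK$ is completely continuous. It commutes with translations in $x$.

Near $w=0$ we have $\theta_+=\theta$, and $\cK$ is smooth. Therefore
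\[
\cK(\xi,w)=A(\xi)w+o(\|w\|)
\]
locally uniformly in $\xi$, where $A(\xi)$ is compact and continuous in $\xi$. The fixed points of $A(\xi)$ with wavenumber $a_j$ correspond to the $\ve$-modes with $\la=ia_jU$, through $\vartheta=\theta_0\ell$.

\begin{lem}
Every fixed point of $\cK(\xi,\cdot)$ is a smooth solution of \eqref{reg} with $\rho,\theta>0$ on $\overline\Omega$.
\end{lem}

\begin{proof}
We test the temperature equation with $\theta_-=\max(-\theta,0)\in\cV$ and find
\[
\kappa\int|\nabla\theta_-|^2+\kappa\beta\int_{z=0}\theta_-+\int\Phi\theta_-=0 .
\]
So $\theta\ge0$, and elliptic regularity gives smoothness. Now $\theta$ is a nonnegative supersolution of a linear equation. It is positive by the strong maximum principle, Hopf's lemma and \eqref{bottom}.
\end{proof}

\subsection{Uniform bounds}
We measure the size of a solution by
\[
\delta^2=\int_\Omega\big(e^{-\ell}\Phi+\kappa\theta_0|\nabla\ell|^2+\ve\theta_0\rho|\nabla n|^2\big).
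\]
For a weak solution of \eqref{NSF} the last term is omitted. The constants below are independent of $\ve$ and $U$ unless we say otherwise.

\begin{lem}\label{entropy}
Every positive solution of \eqref{reg} satisfies $\delta\lesssim1$ and
\begin{equation}\label{rel}
\delta^2\le\beta\int m_2(s-s_0).
\end{equation}
Moreover, for all $t<2$ and $q<\infty$,
\begin{equation}\label{basic}
\|v\|_{W^{1,t}}+\|v\|_q+\|\ell\|_{H^1}+\|e^{\pm\ell}-1\|_q\lesssim\delta .
\end{equation}
\end{lem}

\begin{proof}
The equations imply the energy and entropy balances
\begin{gather}
\dv\big\{m(c_v\theta+\tfrac12|u|^2+gz)+pu-S(u)u-\kappa\nabla\theta\big\}=-gJ_2,\label{en}\\
\dv(ms)=\frac{\kappa\Delta\theta+\Phi}{\theta}-\dv J+\ve\rho|\nabla n|^2+\frac{\rho_0'}{\rho_0}J_2 .\label{ent}
\end{gather}
The integral of \eqref{en} is $\kappa\int\Delta\theta=g\int J_2$. We combine it with the integral of \eqref{ent}, using $1/\theta-1/T\in\cV$, and obtain
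\[
\int\Big(\frac\Phi\theta+\kappa|\nabla\ln\theta|^2+\ve\rho|\nabla n|^2\Big)
=\kappa\beta\int_{z=0}\Big(\frac1T-\frac1\theta\Big)-\int\Big(\frac gT+\frac{\rho_0'}{\rho_0}\Big)J_2 .
\]
Since $\|J\|_1^2\le ML\int\ve\rho|\nabla n|^2$, this proves $\delta\lesssim1$.

Next we multiply \eqref{ent} by $\theta_0$, integrate, and use $\kappa\int\Delta\theta=g\int J_2$ again. The terms with $J_2$ cancel because $\theta_0\rho_0'/\rho_0=\beta-g$. Thus
\[
\beta\int m_2s=\int\big(e^{-\ell}\Phi+\ve\theta_0\rho|\nabla n|^2+\kappa(e^{-\ell}-1)\Delta(\theta-\theta_0)\big)
=\delta^2+\kappa\beta\int_{z=0}(\ell+e^{-\ell}-1).
\]
The last integrand is nonnegative and $\int m_2s_0=0$. This proves \eqref{rel}.

Finally, $\|\ell\|_{H^1}\lesssim\delta\lesssim1$. By the Moser--Trudinger inequality, $e^{|\ell|}$ is bounded in every $L^q$. The inequalities of H\"older, Korn and Sobolev then give \eqref{basic}.
\end{proof}

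The last step used only $\delta\lesssim1$, so \eqref{basic} also holds for weak solutions with $\delta\lesssim1$.

We often reflect a solution across the walls to the torus $\mathbb T=(\mathbb R/L\mathbb Z)\times(\mathbb R/2\mathbb Z)$. Scalars and horizontal components are extended evenly, and vertical components oddly. By the boundary conditions, the mass and momentum equations then hold on $\mathbb T$, with a force $f$ such that $|f|=g\rho$.

\begin{lem}\label{density}
Every positive solution of \eqref{reg} satisfies
\begin{equation}\label{rho}
\|r-1\|_{3/2}\lesssim(1+|U|)^3\delta .
\end{equation}
For bounded $U$ and for $t<2$, there is $c>0$ such that
\begin{equation}\label{small}
\|J\|_t\lesssim\ve^c\delta,\quad \|J(s-s_0)\|_1\lesssim\ve^c\delta^2,\quad
\|\rho(s-s_0)-\rho_0(c_v\ell-r+1)\|_{6/5}\lesssim\delta^{5/4}.
\end{equation}
For bounded $U$ and fixed $\ve$, the fixed points of $\cK$ are bounded in $X$.
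\end{lem}

\begin{proof}
Let $\zeta=\sqrt\ve(\sqrt r-1)$. Then $\|\nabla\zeta\|_2\lesssim\delta$ and $J=2\rho_0(\zeta+\sqrt\ve)\nabla\zeta$. So $\zeta$ is bounded in $H^1$, and $J$ is bounded in $L^t$ for all $t<2$.

We put $N=\|\rho\|_{3/2}\gtrsim1$ and $\bar U=1+|U|$. Interpolation with the mass gives $\|\rho\|_{9/8}\lesssim N^{1/3}$. Consequently
\begin{equation}\label{L1}
\|p+\rho|u|^2\|_1\lesssim\bar U^2N^{1/3},\qquad\|m\|_1\lesssim\bar UN^{1/3},\qquad\|\rho(e^\ell-1)\|_1\lesssim N^{1/3}\delta .
\end{equation}

On $\mathbb T$ we write $m=\bar me_1+\nabla^\perp\psi$, where $\bar m$ is constant and $\psi$ has mean zero. Let
\[
\mathcal Ih(y)=\int_{\mathbb T}\frac{|h(y')|}{\operatorname{dist}(y,y')}\,dy' .
\]
Fix $y$. Let $\chi$ be a cutoff of fixed small radius centered at $y$, and let $\tau=(y'-y)^\perp/|y'-y|$. The Green function represents $\psi(y)$ through the component $m\cdot\tau$, up to a bounded kernel. Hence
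\[
|\psi(y)|\lesssim\int\frac{\chi\rho|u\cdot\tau|}{|y'-y|}\,dy'+\|\rho u\|_1+\mathcal IJ(y).
\]
We test \eqref{reg2} with $\chi\,(y'-y)/|y'-y|$, whose gradient is $\chi\,\tau\otimes\tau/|y'-y|+O(1)$. This gives
\[
\int\frac{\chi\{p+\rho(u\cdot\tau)^2\}}{|y'-y|}\,dy'\lesssim\mathcal I(|\nabla v|+|J||u|)(y)+\bar U^2N^{1/3}.
\]
By the Schwarz inequality,
\[
\psi^2\lesssim\mathcal I\rho\cdot\big\{\mathcal I(|\nabla v|+|J||u|)+\bar U^2N^{1/3}\big\}+(\mathcal IJ)^2 .
\]
Here $\|\mathcal I\rho\|_6\lesssim N$, while the other two potentials are $O(\bar U)$ in every $L^q$. We conclude that $\|\psi\|_{10}\lesssim\bar UN^{2/3}$.

With $P=p/p_0=re^\ell$, equation \eqref{reg2} reads
\begin{equation}\label{P}
p_0\nabla P=\dv S(v)-\dv(m\otimes v)+g\rho(e^\ell-1)e_2 .
\end{equation}
We have $\dv(mv_k)=\bar m\pa_xv_k-\dv(\psi\nabla^\perp v_k)$ and $L^1\subset W^{-1,8/5}$. So the right side of \eqref{P} is $O(\bar UN^{2/3}\delta)$ in $W^{-1,8/5}$. The mass constraint gives $\int\rho_0(P-1)=\int\rho(e^\ell-1)$. Ne\v cas' inequality and \eqref{basic} now yield
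\[
\|r-1\|_{3/2}\lesssim\|P-1\|_{8/5}+\delta\lesssim\bar UN^{2/3}\delta .
\]
Hence $N\lesssim\bar U^3$, and \eqref{rho} follows.

Now let $U$ be bounded. Then $\|\zeta\|_1\lesssim\sqrt\ve\,\delta$ and $\|\zeta\|_{H^1}\lesssim\delta$, so that $\|\zeta\|_q\lesssim\ve^{1/(2q)}\delta$. This proves the first bound in \eqref{small}. The other two follow from \eqref{basic}, \eqref{rho} and the elementary inequalities
\[
|Jn|\lesssim|\nabla\zeta|\,|\zeta|\,(1+\sqrt r),\qquad 0\le r\ln r-r+1\lesssim|r-1|^{5/4}.
\]

If $\ve$ is fixed as well, then $r$ is bounded in every $L^q$. So are $\nabla r$ and $m$, by \eqref{reg1}. Equation \eqref{reg2} then bounds $v$ in $W^{1,q}$. Two applications of \eqref{reg3} bound $\theta$ in $W^{2,q}$. Finally \eqref{reg2} bounds $v$ in $W^{2,q}$.
\end{proof}

\section{Vanishing Mass Diffusion}\label{SV}
In this section we take nontrivial solutions of \eqref{reg} with
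\[
\ve_i\to0,\qquad(\beta_i,U_i)\to(\beta,U),\qquad 0<\delta_i\to\delta_\infty .
\]
We pass to subsequences without comment. The static states converge smoothly, and we suppress their dependence on $i$. We show that the sequence produces either a convective solution or a neutral mode.

\begin{lem}\label{compact}
If $\delta_\infty>0$, there is a convective weak solution with parameters $(\beta,U)$. It satisfies
\begin{equation}\label{class}
\delta\le C_1,\qquad\|\rho\|_{3/2}\le C_1(1+|U|)^3,\qquad\delta^2\le\beta\int\rho v_2(s-s_0),
\end{equation}
where $C_1$ is independent of $U$ and of $\beta\le\beta_*$.
\end{lem}

\begin{proof}
We work on $\mathbb T$. We have $v_i\rightharpoonup v$ in $W^{1,t}$, $\ell_i\rightharpoonup\ell$ in $H^1$, $r_i\rightharpoonup r$ in $L^{3/2}$ and $J_i\to0$ in $L^t$. The functions $v_i$ and $\theta_i^{\pm1}$ converge in every $L^q$. The main point is the strong convergence of $r_i$.

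\smallskip
\emph{Step 1. The effective viscous flux.} The function $G_i=p_i-\nu\dv v_i$ has bounded mean and satisfies
\[
\Delta G_i=\dv f_i-\dv\dv(m_i\otimes v_i).
\]
Let $v^h$ be a mollification of $v$. Since $\dv m_i=0$, the right side equals
\[
\dv(f_i-m_i\cdot\nabla v^h)-\dv\dv\big(m_i\otimes(v_i-v^h)\big).
\]
For fixed $h$, the first term contributes a bounded sequence in $W^{1,4/3}$ to $G_i$. The contribution of the second is at most $C\|m_i\|_{4/3}\|v_i-v^h\|_8$ in $L^{8/7}$. So $G_i$ is precompact in $L^1$.

We put $W_i=\rho_0u_i$ and $W=\rho_0u$. It follows that
\[
\dv W_i-d(\cdot,r_i)\to0\ \text{ in }L^1,\qquad d(y,\sigma)=\alpha(y)\sigma+\alpha_1(y),
\]
where $\alpha=\rho_0^2\theta/\nu$ and $\alpha_1\in L^1$.

Let $\ym{\cdot}$ denote the average in $\sigma$ with respect to the Young measure of $r_i$. Let $V=\ym{(\sigma-r)^2}$. The integrals $\int(\dv W_i)^2/\theta_i$ are bounded, because $\delta_i\lesssim1$. By lower semicontinuity, $\ym{d^2}/\alpha\in L^1$. Also $\alpha^2V\le\ym{d^2}$, since $\alpha^2V$ is the variance of $d$. Therefore
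\begin{equation}\label{maj}
V^{1/2}\ym{d^2}^{1/2}\in L^1 .
\end{equation}

\emph{Step 2. Renormalization.} For smooth $b$, equation \eqref{reg1} gives
\begin{equation}\label{reneps}
\dv(b(r_i)W_i)+\big(r_ib'(r_i)-b(r_i)\big)\dv W_i=\dv(b'(r_i)J_i)-\ve_i\rho_0b''(r_i)|\nabla r_i|^2 .
\end{equation}
Let $H$ be smooth and concave, with $H(\sigma)=\sigma$ for $\sigma\le1$ and $H(\sigma)=2$ for $\sigma\ge3$. We set $H_k(\sigma)=kH(\sigma/k)$ and $R_k=\ym{H_k}$. Taking $b=H_k$ for $k=2,4,8,\dots$ and passing to the limit, we get
\[
\dv(R_kW)=\ym{(H_k-\sigma H_k')d}+\mathfrak m_k ,
\]
where $\mathfrak m_k$ is a measure. We have $|H_k''(\sigma)|\lesssim\sigma^{-1}\mathbf 1_{[k,3k]}$, and $\ve_i|\nabla r_i|^2/r_i$ is bounded in $L^1$. So the masses of the $\mathfrak m_k$ are summable. In particular they tend to zero.

Now let $b'$ be supported in $[0,N]$. Since $R_k\in L^\infty$ and $W\in W^{1,1}$, the commutator lemma of DiPerna and Lions \cite{DL} applies. It says that mollifying $R_k$ inside $\dv(R_kW)$, instead of mollifying the whole expression, causes an error that tends to zero in $L^1$. It follows that
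\[
\dv(b(R_k)W)+\big(R_kb'(R_k)-b(R_k)\big)\dv W=b'(R_k)\ym{(H_k-\sigma H_k')d}
\]
up to a measure of mass at most $\|b'\|_\infty\|\mathfrak m_k\|$.

Where $R_k\le N\le k/2$, we have $|H_k-\sigma H_k'|\le4|H_k-R_k|\mathbf 1_{\sigma>k}$. The variance of $H_k$ is at most $V$, because $H_k$ is $1$-Lipschitz. So the right side is bounded by $CV^{1/2}\ym{d^2\mathbf 1_{\sigma>k}}^{1/2}$. It tends to zero in $L^1$ by \eqref{maj}. Since $R_k\to r$ almost everywhere, we obtain \eqref{ren}.

\smallskip
\emph{Step 3. Strong convergence.} The function $F_k=H_k-H_{1/k}$ is nondecreasing and $1$-Lipschitz. It vanishes near zero and is constant near infinity. Hence there is a smooth convex $b$ with $\sigma b'-b=F_k$ and with $b'$ of compact support. We integrate \eqref{reneps} and \eqref{ren} over $\mathbb T$ and subtract. In the limit,
\[
\int\ym{(F_k(\sigma)-F_k(r))\,d}\le0 .
\]
The integrand is dominated by \eqref{maj} and tends to $\alpha V$ as $k\to\infty$. So $V=0$. Thus $r_i\to r$ in $L^t$ for every $t<3/2$.

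We can now pass to the limit in \eqref{reg1}, \eqref{reg2} and \eqref{en}. With lower semicontinuity and \eqref{small}, we can do so in \eqref{ent} and \eqref{rel} as well. The limit is a weak solution that satisfies \eqref{class}. It is convective because $\beta\int\rho su_2\ge\delta_\infty^2$.
\end{proof}

\begin{lem}\label{collapse}
If $\delta_\infty=0$, then $\cD(\beta,a_j,ia_jU)=0$ for some $j\ge1$.
\end{lem}

\begin{proof}
By \eqref{basic} and \eqref{rho}, the sequence $\delta_i^{-1}(r_i-1,v_i,\ell_i)$ has a weak limit in $L^{3/2}\times W^{1,t}\times H^1$. In this proof we call it $(n,v,\ell)$. The last two components converge strongly in every $L^q$. By \eqref{small},
\[
\delta_i^{-1}J_i\to0\ \text{ in }L^t,\qquad
\delta_i^{-1}\rho_i(s_i-s_0)\rightharpoonup\rho_0(c_v\ell-n)\ \text{ in }L^{6/5},
\]
and $m_i\to U\rho_0e_1$ in $L^{4/3}$.

We divide \eqref{reg1} and \eqref{P} by $\delta_i$ and pass to the limit. We obtain the weak forms of \eqref{lin1} and \eqref{lin2}, with $U\pa_x$ in place of $\la$.

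In \eqref{ent} we write $\dv(ms)=\dv(m(s-s_0))+m_2s_0'$ and test with a smooth $\varphi\in\cV$. The terms $\Phi_i/\theta_i$ and $\ve_i\rho_i|\nabla n_i|^2$ are $O(\delta_i^2)$ in $L^1$. So is $(m_i-U_i\rho_ie_1)(s_i-s_0)$. The conduction term equals
\[
-\kappa\int\big(\nabla\ell_i+(1-e^{-\ell_i})\nabla\ln\theta_0\big)\cdot\big(\nabla\varphi-\varphi\nabla\ln\theta_0-\varphi\nabla\ell_i\big).
\]
After division by $\delta_i$, the limit is the weak form of
\[
U\rho_0\pa_x(c_v\ell-n)+\rho_0s_0'v_2=\kappa\theta_0^{-1}\Delta(\theta_0\ell).
\]
In view of \eqref{lin1}, this is \eqref{lin3}.

Finally, \eqref{rel} and \eqref{small} give $1\le\beta\int\rho_0v_2(c_v\ell-n)$. So $v_2\ne0$, whereas $\av{v_2}=0$. Hence some Fourier coefficient with $j\ge1$ is a mode, and its eigenvalue is $ia_jU$.
\end{proof}

\section{Asymptotically Fast Drift}\label{SD}
Our bound on the density deteriorates as $|U|\to\infty$. However, it does so only polynomially, and this is enough to rule out convection. The reason is that a fast particle crosses a cell too quickly to rise or sink.

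\begin{pro}\label{drift}
There is $U_*$ such that every weak solution with $\beta\le\beta_*$ and $|U|\ge U_*$ that satisfies \eqref{class} has $v=0$.
\end{pro}

\begin{proof}
By reflection we may take $U>0$. Suppose that $\delta>0$. We write $A\lessapprox B$ if $A\le C_\eta U^\eta B$ for every $\eta>0$. Let $F$ be bounded in every $L^q$. By \eqref{class} and interpolation,
\begin{equation}\label{interp}
\|\rho F\|_1\lessapprox1,\qquad\int\rho(s-s_0)^2\lessapprox1,\qquad\|\rho F\|_{5/4}\lessapprox\|\rho\|_{5/4}.
\end{equation}
In the last bound the exponent on the left may be increased slightly, by an amount that depends on $\eta$.

Let $\zeta$ be the mollification of $v_2$ on $\mathbb T$ at scale $h$, with a radial kernel. It vanishes on the walls. By \eqref{basic},
\[
\|v_2-\zeta\|_{10}\lesssim h^{1/10}\delta,\qquad\|\zeta\|_{W^{1,\infty}}\lesssim h^{-2}\delta,\qquad\|\nabla\zeta\|_{t'}\lesssim h^{2/t'-2/t}\delta,
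\]
where $t'$ is conjugate to $t<2$. We define $\varphi$ by $\pa_x\varphi=\zeta-\av\zeta$ and $\av\varphi=0$. Testing \eqref{mom} with $\varphi e_2$ and using $\av{\rho v_2}=0$, we get
\begin{equation}\label{vert}
U\int\rho v_2\zeta=\int\big\{(S(v)e_2-\rho v_2v)\cdot\nabla\varphi-(p-p_0)\pa_z\varphi+g(\rho-\rho_0)\varphi\big\}.
\end{equation}

\emph{Step 1. We claim that $\delta\lessapprox U^{-1/4}$.} The horizontal average of \eqref{mom} gives
\[
\pa_z\av{p+\rho v_2^2-S_{22}}=-g\av\rho .
\]
By \eqref{interp}, it follows that $\|\av{p+\rho v_2^2}\|_t\lessapprox1$ for all $t<2$. We choose $h=U^{-40}$. We have $|\pa_z\varphi|\lesssim\av{|\pa_z\zeta|}$. Taking $t$ close to $2$, we see that the terms in \eqref{vert} containing $\pa_z\varphi$ are $\lessapprox1$. So are the others, because $\varphi$ and $\pa_x\varphi$ are bounded in every $L^q$. Moreover
\[
\int\rho|v_2||v_2-\zeta|\lesssim U^3h^{1/10}=U^{-1}.
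\]
Thus $\int\rho v_2^2\lessapprox U^{-1}$. The claim follows from \eqref{class}, \eqref{interp} and the Schwarz inequality.

\smallskip
\emph{Step 2. We claim that $E:=\|r-1\|_{5/4}\lessapprox\delta$ for large $U$.} We may assume $E>\delta$. Let
\[
b(\sigma)=B\Big(\frac{\sigma-1}{E}\Big),\qquad B(\tau)=\tau(1+\tau^2)^{-3/8}.
\]
Note that $0<B'\le1$ and $|\tau B'|\le|B|\le|\tau|^{1/4}$. Writing $b$ for $b(r)$, we therefore have
\[
\|b\|_5\le1,\qquad|rb'-b|\lesssim E^{-1}+|b|,\qquad\int\rho_0(r-1)b\gtrsim E .
\]
Equation \eqref{ren} extends to this $b$, by approximation with $b\circ H_k$. It reads
\[
U\pa_x(\rho_0b)=-\dv(\rho_0bv)-(rb'-b)\dv(\rho_0v).
\]
Here $bv$ is bounded in $L^t$ for $t<5$. Since $\delta<E$, the last term is bounded in $L^t$ for $t<10/7$.

Let $\chi$ solve $\Delta\chi=\rho_0(b-\bar b)$ with Neumann conditions, where $\bar b=\int\rho_0b/(ML)$. Elliptic estimates give
\[
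\|\nabla\chi\|_{W^{1,5}}\lesssim1,\qquad\|U\pa_x\nabla\chi\|_t\lesssim1\quad(t<5).
\]
Equation \eqref{P} holds with $\dv(m\otimes v)=U\pa_x(\rho v)+\dv(\rho v\otimes v)$. We test it with $p_0^{-1}\nabla\chi$. By \eqref{basic} and \eqref{interp},
\[
\Big|\int P\Delta\chi\Big|+\|P-r\|_{5/4}\lessapprox\delta(1+E).
\]
On the other hand, the mass constraint gives $\int r\Delta\chi=\int\rho_0(r-1)b\gtrsim E$. So $E\lessapprox\delta(1+E)$. Step 1 allows us to absorb the last term.

\smallskip
\emph{Step 3.} Now we choose $h=U^{-1/4}$. By Step 2, the right side of \eqref{vert} is $\lessapprox h^{-2}\delta^2$. Hence
\[
\int\rho_0v_2^2=\int\rho v_2\zeta+\int\rho v_2(v_2-\zeta)-\int(\rho-\rho_0)v_2^2\lessapprox U^{-1/40}\delta^2 .
\]
Interpolation with $L^{10}$ gives $\|v_2\|_6\lessapprox U^{-1/480}\delta$. Since $|r\ln r|\lesssim|r-1|+|r-1|^{25/24}$, Step 2 also gives $\|\rho(s-s_0)\|_{6/5}\lessapprox\delta$. Inserting these bounds into \eqref{class}, we find $\delta^2\lessapprox U^{-1/480}\delta^2$. This is false for large $U$. So $\delta=0$, and $v=0$ by \eqref{basic}.
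\end{proof}

\section{Global Bifurcation}\label{SG}
We use the following version of the global Hopf bifurcation theorem. The result and the method of proof belong to the theory in \cite{AY,Iz,IV}. We include the argument because we do not assume that the bifurcation points are isolated.

Let $X$ be a separable real Hilbert space with a continuous orthogonal action of $S^1$. Then $X=X_0\oplus X_1\oplus\cdots$, where $X_0$ is fixed and, for $j\ge1$, $X_j$ is a complex space on which $e^{i\tau}$ acts as multiplication by $e^{ij\tau}$.

Consider a loop of invertible operators $I-A$ on $X_j$, with $A$ compact and complex linear. Its \emph{winding number} is that of $\det(I-\Pi A)$, where $\Pi$ is a projection of finite rank such that $\|(I-\Pi)A\|\,\|(I-A)^{-1}\|<1$ along the loop. A linear homotopy shows that it does not depend on $\Pi$.

\begin{thm}\label{abstract}
Let $K\subset\mathbb R^2$ be a closed rectangle. Let $\cK:K\times X\to X$ be completely continuous and equivariant. Assume that $\cK(\xi,w)=A(\xi)w+o(\|w\|)$ uniformly in $\xi$, where $A(\xi)$ is compact and continuous in norm. Suppose that
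\begin{enumerate}
\item[\rm(H1)] the fixed points of $\cK(\xi,\cdot)$ are bounded uniformly for $\xi\in K$;
\item[\rm(H2)] for $\xi\in K$, neither $\cK(\xi,\cdot)$ nor $A(\xi)$ has a nonzero fixed point in $X_0$;
\item[\rm(H3)] for $\xi\in\pa K$, neither of them has a nonzero fixed point in $X$.
\end{enumerate}
Let $N_j$ be the winding number of $I-A(\xi)$ on $X_j$ along $\pa K$. Then only finitely many $N_j$ are nonzero, and $\sum_{j\ge1}N_j/j=0$.
\end{thm}

\begin{proof}
Choose $R$ larger than the bound in (H1). On $\|w\|=R$ we define $\cK_t(\xi,w)=\cK(\xi,tw)/t$ for $0<t\le1$, and $\cK_0=A$. This is a compact homotopy. It has no fixed point on the closed set
\[
\Sigma=\{t=1\}\cup\{\xi\in\pa K\}\cup\{w\in X_0\}.
\]
Hence $f_t=w-\Pi\cK_t$ has no zero on $\Sigma$, for a sufficiently large equivariant orthogonal projection $\Pi$ of finite rank. The same $\Pi$ may be used to compute all the $N_j$.

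We restrict $f_t$ to $\Pi X=E_0\oplus\mathbb C^N$, where $E_0\subset X_0$ and the complex coordinates have weights $j_1,\dots,j_N$. We may assume $N\ge1$. We substitute $w=(w_0,y_1^{j_1},\dots,y_N^{j_N})$ and let $S^1$ act on $y\ne0$ by scalar multiplication. This action is free. The quotient of the set $\{\xi\in K,\ \|w\|=R,\ y\ne0\}$ is the oriented manifold
\[
K\times\{|w_0|<R\}\times\mathbb{CP}^{N-1}.
\]
By equivariance, $f_t$ is a section of an oriented vector bundle over it, with fiber $E_0\oplus\mathbb C^N$. The rank equals the dimension. The zeros stay in a compact subset of the interior, because there are none on $\Sigma$. So their algebraic number does not depend on $t$. It is zero at $t=1$.

At $t=0$ the map is linear in $w$. Its block on $E_0$ is invertible throughout $K$, so the determinant of that block has constant sign. Loops in a complex general linear group are classified by the winding number of the determinant. We may therefore deform the other blocks, keeping them invertible on $\pa K$, into a diagonal matrix with entries $c_1(\xi),\dots,c_N(\xi)$. We arrange that their zeros are nondegenerate and distinct.

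The section then vanishes exactly where $w_0=0$, $y$ lies on the $k$-th axis, and $c_k(\xi)=0$. Up to a common sign, the index of such a zero is the index of $c_k$ multiplied by $\prod_{l\ne k}j_l$. The sum of these indices is $\pm\big(\prod_lj_l\big)\sum_jN_j/j$, and it must vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta_*$ be the given value of $\beta$. Suppose that there is no convective weak solution at $\beta_*$. We apply Lemma \ref{modes} with $a_*=a_1$, choose $U_0>\max(U_*,C_0/a_1)$, and set
\[
K=[0,\beta_*]\times[-U_0,U_0].
\]
By that lemma and the absence of neutral modes at $\beta_*$,
\begin{equation}\label{nomode}
\cD(\beta,a_j,ia_jU)\ne0\qquad\text{for }(\beta,U)\in\pa K,\quad j\ge1 .
\end{equation}

We check the hypotheses of Theorem \ref{abstract} for the map $\cK$ of Section \ref{SR}, with $S^1$ acting by translation. Hypothesis (H1) is contained in Lemma \ref{density}. A solution that is independent of $x$ has $m_2=0$, so it is trivial by \eqref{rel}. In the same way, a fixed point of $A(\xi)$ in $X_0$ has $\tilde m_2=0$. The computation leading to \eqref{energy} then gives $D=0$, so that fixed point is zero. This proves (H2).

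We claim that (H3) holds for all small $\ve$. For $A(\xi)$ this follows from \eqref{nomode} and Lemma \ref{modes}. If it failed for $\cK$, we would have a sequence as in Section \ref{SV}, with limit $(\beta,U)\in\pa K$. Lemma \ref{collapse} and \eqref{nomode} show that $\delta_\infty>0$. So Lemma \ref{compact} provides a convective solution that satisfies \eqref{class}. The side $\beta=0$ is excluded by \eqref{class}, the sides $|U|=U_0$ by Proposition \ref{drift}, and the side $\beta=\beta_*$ by our assumption. This proves the claim.

We fix $\ve\le\ve_0$ so small that (H3) holds and that there is a growing $\ve$-mode of period $L$ at $\beta_*$. This is possible by Lemma \ref{persist}(a). It remains to compute the winding numbers.

On $X_j$ the drift enters $A$ only through $\la=ia_jU$. Allowing complex $\la$, we obtain compact operators $A_j(\beta,\la)$, holomorphic in $\la$ near $\re\la\ge0$. Their nonzero fixed points are the $\ve$-modes. Let
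\[
B_j=\{\la:\ \re\la\ge0,\ |\la|\le a_jU_0\}.
\]
By Lemma \ref{modes}, $I-A_j$ is invertible on the circular arc of $\pa B_j$ for every $\beta\le\beta_*$. It is invertible on all of $B_j$ for $\beta=0$. So the three sides of $\pa K$ other than $\beta=\beta_*$ can be deformed into that arc at $\beta_*$.

We orient $\pa K$ so that $U$ decreases along $\beta=\beta_*$. Then $N_j$ is the number of zeros in $B_j$ of the holomorphic function $\det(I-\Pi A_j(\beta_*,\la))$. Hence $N_j\ge0$.

Suppose that $N_j=0$. By the maximum principle, $(I-\Pi A_j)^{-1}$ is bounded on $B_j$ by its values on $\pa B_j$, uniformly for large $\Pi$. So $I-A_j(\beta_*,\la)$ is invertible throughout $B_j$, and there is no growing $\ve$-mode with wavenumber $a_j$. By our choice of $\ve$, it follows that $N_j>0$ for some $j$. Thus $\sum N_j/j>0$, which contradicts Theorem \ref{abstract}.
\end{proof}

\section{Growing and Neutral Modes}\label{SN}
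Here we prove Theorems \ref{generic} and \ref{schw}. Throughout this section $\ve=0$. We must exclude an eigenvalue that stays on the imaginary axis over a whole interval of parameters.

\begin{lem}\label{finite}
Let one of the parameters $\beta\ge0$ and $a>0$ be fixed. Let the other one, denoted by $t$, range over a compact interval $I_0$. Assume that there is $\sigma>0$ such that, for all $t\in I_0$, we have $\sigma\le p_0(1)/\nu$ and every mode has $\re\la<\sigma$. Assume also that for some $t\in I_0$ there is no mode with $\re\la\ge0$. Then neutral modes occur for only finitely many $t\in I_0$.
\end{lem}

\begin{proof}
By Lemma \ref{modes}, the zeros of $\cD$ with $t\in I_0$ and $\re\la\ge0$ form a compact set. So we may decrease $\sigma$ slightly. Then
\[
\cD(t,\la)\qquad\text{and}\qquad\overline{\cD(\bar t,-\bar\la)}
\]
are holomorphic for $|\re\la|<\sigma$ and for $t$ in a complex neighborhood of $I_0$. Let $Z$ be their common zero set. It contains every pair $(t,\la)$ that belongs to a neutral mode.

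If $(t,\la)\in Z$ and $t\in I_0$, then both $\la$ and $-\bar\la$ are eigenvalues. One of them has nonnegative real part. Hence the part of $Z$ over $I_0$ is compact, and its fibers are finite.

Let $I_1$ be the set of $t\in I_0$ over which $Z$ has a non-isolated point. It is closed by compactness. Near a non-isolated point, $Z$ contains a complex curve on which $t$ is not constant. By the open mapping theorem, $I_1$ is also open in $I_0$. Since $I_1\ne I_0$, it is empty. So the part of $Z$ over $I_0$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We begin with (ii). Let $\sigma=gM/\{\nu(e^{g/T}-1)\}$. By \eqref{static}, $\sigma\le p_0(1)/\nu$ for all $\beta\ge0$. By \eqref{growth}, every mode has $\re\la<\sigma$ if $\beta<\beta^\sharp$.

Fix $L$ and $\beta_*<\beta^\sharp$. By Lemma \ref{modes}, only finitely many $a_j$ can be neutral for some $\beta\le\beta_*$, and there is no mode with $\re\la\ge0$ at $\beta=0$. Lemma \ref{finite} with $t=\beta$ gives the first assertion.

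Now fix $\beta<\beta^\sharp$. There is no mode with $\re\la\ge0$ for large $a$. Lemma \ref{finite} with $t=a$ shows that each half-line $[a_*,\infty)$ with $a_*>0$ contains only finitely many neutral wavenumbers. This gives the second assertion.

For (i) we take $\sigma=p_0(1)/\nu$. Let $a_*$ be the wavenumber of a growing mode. The set of $a\ge a_*$ that carry a mode with $\re\la\ge\sigma$ is compact. Let $a^\dagger$ be its maximum, or let $a^\dagger=a_*$ if it is empty. In either case $a^\dagger$ carries a growing mode. By Hurwitz's theorem, so does every point of some interval $[a',a'']$ with $a^\dagger<a'<a''$.

Lemma \ref{finite} applies to the right of $a^\dagger$. So $[a',\infty)$ contains only finitely many neutral wavenumbers. For all but finitely many $a\in(a',a'')$, no multiple of $a$ is neutral. Theorem \ref{main} then applies with $L=2\pi/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schw}]
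We first recall why the inviscid problem is unstable; compare \cite{Le}. Let $\beta>g/c_p$, so that $s_0'<0$. For $\la>0$ we eliminate $\varpi$ from \eqref{inv}. The result is a Sturm--Liouville equation for $v_2\in H_0^1(0,1)$, whose quadratic form is
\[
\int_0^1\rho_0\Big\{\frac{|v_2'-\sigma_0v_2|^2}{a^2+\la^2/(\gamma\theta_0)}+\Big(1+\frac{gs_0'}{c_p\la^2}\Big)|v_2|^2\Big\}\,dz .
\]
The lowest eigenvalue of this form is continuous in $\la$. It is negative for small $\la$ and positive for large $\la$. So it vanishes somewhere, and the inviscid problem has a growing mode for every $a>0$.

By Lemma \ref{persist}(b) and the compactness of $I$, there is a growing mode with $a=2\pi/L$ for every $\beta\in I$, provided that $\mu+|\mu'|+\kappa$ is small. We may also assume $I\subset[0,\beta^\sharp)$, since $\beta^\sharp\to\infty$ as $\nu\to0$. The first assertion now follows from Theorems \ref{main} and \ref{generic}(ii).

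For any $\beta\in I$, all periods near $L$ carry a growing mode, by Hurwitz's theorem. Only finitely many of them carry a neutral mode. The second assertion therefore follows from Theorem \ref{main} as well.
\end{proof}

\end{document}
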